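# Which operators in a factor are similar to irreducible operators or to generators?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Shi and Yang characterized the normal operators in a separable factor that are similar to irreducible operators. They asked which general operators are similar to an irreducible operator, and which are similar to a generator. We answer both questions for every operator in every factor with separable predual. The two properties coincide. In dimension greater than 4, they fail exactly when the operator is quadratic or has an index obstruction involving the kernel and range of some $T-\lambda$. In infinite factors the conditions for normal operators do not detect this obstruction. In finite factors the similarity can be chosen arbitrarily close to the identity.

## 1. Introduction

Throughout, $M$ is a factor on a separable Hilbert space $\mathcal H$. An operator $T\in M$ is *irreducible* if $W^*(T)'\cap M=\mathbb C1$, a *generator* if $W^*(T)=M$, and *quadratic* if $1,T,T^2$ are linearly dependent. Similarity always means similarity inside $M$, and we write $T_X=XTX^{-1}$.

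We write $[x]$ for the range projection of $x$, and $p^\perp=1-p$. Put
$$N_\lambda=\text{the kernel projection of }T-\lambda,\qquad R_\lambda=[T-\lambda].$$

### Previous results

Assume $\dim M>4$, and consider the condition

$(\ast)$ $T$ is not quadratic, and $R_\lambda\succsim R_\lambda^\perp$ for all $\lambda\in\mathbb C$.

It is known to characterize similarity to an irreducible operator in the following cases:

- normal operators in $B(\mathcal H)$, by Fong and Jiang [FJ], extending Gilfeather [G];
- all matrices, and weighted shifts and quasinormal operators in $B(\mathcal H)$, by Hsin [H1, H2];
- normal operators in any $M$, by Ma, Shi and Yang [MSY, Theorem 1.2].

See [JW, §2.2] for further results in $B(\mathcal H)$. The paper [MSY] also gives sufficient conditions for spectral operators and for operators with abelian relative commutant. To our knowledge these are the best results in general factors. Question 1.3 of [MSY] asks for necessary and sufficient conditions for an arbitrary operator to be similar to an irreducible operator, and to a generator.

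Generators exist in infinite factors by Wogen [W], and in all II$_1$ factors with separable predual by the recent preprint [O]. Irreducible operators form a norm-dense $G_\delta$ in $M$ [FSW]. These results do not concern a prescribed similarity orbit.

### New results

Let $\mathcal K$ be the norm-closed ideal generated by the finite projections, and let $\pi:M\to M/\mathcal K$ be the quotient map. Thus $\mathcal K=M$ if $M$ is finite, and $\mathcal K=0$ in type III.

**Definition.** If $M$ is semifinite with trace $\tau$, call $\lambda\in\mathbb C$ *exceptional* for $T$ if
$$N_\lambda^\perp R_\lambda\in\mathcal K\qquad\text{and}\qquad \tau(N_\lambda\wedge R_\lambda^\perp)>\tau(R_\lambda\wedge N_\lambda^\perp).$$
In type III no value is exceptional.

**Theorem.** *Let $\dim M>4$ and let $T\in M$ be arbitrary. The following are equivalent.*

*(a) $T$ is similar to an irreducible operator.*

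*(b) $T$ is similar to a generator of $M$.*

*(c) $T$ is not quadratic and has no exceptional value.*

*If $M$ is finite, they are also equivalent to:*

*(d) The set $\{X\in GL(M):W^*(T_X)=M\}$ is a norm-dense $G_\delta$ in $GL(M)$.*

The excluded cases are elementary: every element of $\mathbb C$, and exactly the nonscalar elements of $M_2(\mathbb C)$, satisfy (a) and (b).

Condition (c) specializes as follows.

1. **Finite factors.** By Kaplansky's formula, $\lambda$ is exceptional exactly when $\tau(N_\lambda)>\tau(R_\lambda)$. So (c) is $(\ast)$, now for all operators.
2. **Type III.** Every non-quadratic operator is similar to a generator.
3. **Types I$_\infty$ and II$_\infty$.** If $\lambda$ is exceptional, then $(T-\lambda)^2=(T-\lambda)N_\lambda^\perp R_\lambda(T-\lambda)\in\mathcal K$. Condition $(\ast)$ is not sufficient, even for compact operators (Example 8.1).
4. **Normal operators.** Here $R_\lambda=N_\lambda^\perp$, so (c) is $(\ast)$. This recovers [MSY, Theorem 1.2], with the stronger conclusion (b).

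**Dependence on [O].** We use [O] only for (b) and (d) in type II. For II$_1$ factors such an input is unavoidable, since (b) implies single generation. The equivalence (a)$\Leftrightarrow$(c) in all types, and (d) with "irreducible" in place of "generator", do not depend on [O].

**Method.** If $\pi(T)$ is not quadratic, we construct the similarity directly (§4). Otherwise we isolate a finite spectral projection $q$ of $T_X^*T_X$, and show that $W^*(T_X)$ generically contains $qMq$ (§5). The main step shows that generically $T_X$ is scalar off the central support of $q$ (§6). Only an exceptional value can then prevent generation (§7).

Several tools are borrowed: excision of pure states [AAP], the index of a pair of projections [ASS], matrix forms in the spirit of Brown and Pearcy [BP], and the series of Rota [Rt] and Rosenblum [Rs]. Arguing at continuity points of a semicontinuous function is a classical Baire technique, also used in [O].

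## 2. Preliminaries

We use comparison theory [KR] and the following standard facts.

**(F1)** If $M$ is semifinite, then $\sup\{\|axb\|:x\in\mathcal K,\ \|x\|\le1\}=\|a\|\|b\|$. To see this, take for $x$ a partial isometry between finite subprojections of top spectral projections of $|b^*|$ and $|a|$.

**(F2)** If $x$ is bounded below on $p\mathcal H$, then $[xp]=xp(px^*xp+p^\perp)^{-1}px^*$. This is norm-continuous in $(x,p)$, and the same holds for rows of operators. Projections at distance less than 1 are conjugate by a unitary that depends continuously on them.

**(F3)** The only closed ideals of $M$ are $0$, $\mathcal K$ and $M$. A projection lies in $\mathcal K$ exactly when it is finite. All infinite projections are equivalent.

**(F4)** (Kaplansky's lemma [K].) If $A$ is a linear map on a complex vector space and $\xi,A\xi,A^2\xi$ are dependent for every $\xi$, then $A$ is quadratic.

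**(F5)** (Kadison; see [P, 3.13.6].) If $\phi$ is a pure state of a C\*-algebra and $L=\{x:\phi(x^*x)=0\}$, then $\ker\phi=L+L^*$.

Call a projection $e$ *$T$-independent* if the row $(e,Te,T^2e)$ is bounded below on $(e\mathcal H)^3$. This property passes to subprojections and is open in $(T,e)$. It implies that $[Xe]$ is $T_X$-independent.

**Lemma 2.1.** *Let $\rho$ be an irreducible representation of the C\*-algebra $M$ such that $\rho(T)$ is not quadratic. Let $p$ be a projection with $\rho(p)\ne0$, and let $\varepsilon>0$. Then there is a $T$-independent projection $e$ with $\rho(e)\neq0$ and $\|p^\perp e\|<\varepsilon$.*

*Proof.* By (F4) there are vectors $\xi$ for which $\xi,\rho(T)\xi,\rho(T)^2\xi$ are independent. They are dense, because the Gram determinant is a polynomial on each real line. Choose such a unit vector with $\|\rho(p^\perp)\xi\|<\varepsilon$, and let $\phi$ be its pure state.

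For $x$ in the finite set $\{p^\perp\}\cup\{T^{*i}T^j:0\le i,j\le2\}$, write $x-\phi(x)=l_x+m_x^*$ with $l_x,m_x\in L$. Put
$$e=1_{[0,\eta^2]}\Big(\sum_x (l_x^*l_x+m_x^*m_x)\Big).$$
Then $\phi(e)=1$ and $\|exe-\phi(x)e\|\le2\eta$. The matrix $(\phi(T^{*i}T^j))$ is positive definite and $\phi(p^\perp)<\varepsilon^2$. So any small $\eta>0$ works. ∎

A property is *generic* if it holds on a set containing a dense $G_\delta$.

**Lemma 2.2.** *Let $U$ be an open subset of a complete metric space, and let $F_j:U\to M$, $j\ge1$, be norm-continuous. Then $X\mapsto\bigvee_j[F_j(X)]$ is continuous into the strong topology at a generic point of $U$.*

*Proof.* The projection is the increasing strong limit of the norm-continuous functions $1-(1+n\sum_{j\le n}F_jF_j^*)^{-1}$. So each diagonal matrix coefficient is bounded and lower semicontinuous, hence continuous at generic points. Apply this to a countable dense set of vectors. The weak and strong topologies agree on projections. ∎

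The next lemma is the construction of [FSW], with generators of corners in place of irreducible elements.

**Lemma 2.3.** *In a finite factor $Q$ with separable predual, the generators form a norm-dense $G_\delta$.*

*Proof.* An element generates $Q$ exactly when its \*-polynomials approximate each member of a fixed dense sequence in $L^2(Q)$. This is a $G_\delta$ condition.

Given $x+iy$ with $x,y$ self-adjoint, discretize $x$, and then the diagonal blocks of $y$. After a further small perturbation we have a finite partition of unity $(p_j)$ such that:

- $x=\sum\alpha_jp_j$ with distinct $\alpha_j$;
- $p_jyp_j\in\mathbb Rp_j$, and $p_jyp_l\ne0$ for $j\ne l$.

Choose self-adjoint generators $g_j,g_j'$ of $p_jQp_j$, using [O] in type II$_1$. For small $\varepsilon>0$, the algebra generated by $x+\varepsilon\sum g_j$ and $y+\varepsilon\sum g'_j$ contains every $p_j$, hence every $p_jQp_j$. It also contains a nonzero element of each $p_jQp_l$. Since $Q$ is a factor, it equals $Q$. ∎

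**Lemma 2.4.** *If $S$ is a nonscalar element of a semifinite factor, there is a finite projection $p$ with $\sup_{s\in\mathbb R}\|S_{\exp(sp)}\|=\infty$.*

*Proof.* Choose a finite $p$ that does not commute with $S$. The similarity multiplies $pSp^\perp$ by $\exp(s)$ and $p^\perp Sp$ by $\exp(-s)$. ∎

## 3. Necessity

**Lemma 3.1.** *Similar operators have the same exceptional values.*

*Proof.* Let $N,R$ be projections with $N^\perp R\in\mathcal K$. For invertible $X$, (F2) gives
$$[XN]^\perp[XR]\in[XN]^\perp XN^\perp RM\subseteq\mathcal K.$$
The projection $R\wedge N^\perp$ is finite, so
$$i(N,R)=\tau(N\wedge R^\perp)-\tau(R\wedge N^\perp)\in(-\infty,\infty]$$
is defined. We show that $i([XN],[XR])$ does not depend on $X$.

Choose $p\le R$ such that $R-p$ is finite and $N$ is bounded below on $p\mathcal H$; for instance $p=1_{[1/2,1]}(RNR)$. The operator $(N-[Np])R$ has range projection $[NR]-[Np]$. Its kernel in $R\mathcal H$ is the direct sum of $p\mathcal H$ and $(R\wedge N^\perp)\mathcal H$. Therefore
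$$\tau(R-p)=\tau(R\wedge N^\perp)+\tau([NR]-[Np]).$$
Since $N\wedge R^\perp=N-[NR]$, we obtain
$$i(N,R)=\tau(N-[Np])-\tau(R-p).$$

For $X$ near 1, apply this formula to $[XN],[XR],[Xp]$. By (F2), both traces on the right are unchanged. So $X\mapsto i([XN],[XR])$ is locally constant on the connected group $GL(M)$. ∎

**Proof of (b)$\Rightarrow$(a)$\Rightarrow$(c).** The first implication is clear. Let $S$ be irreducible and similar to $T$.

If $\lambda$ is exceptional for $T$, Lemma 3.1 gives $\ker(S-\lambda)\cap\ker(S-\lambda)^*\ne0$. This subspace reduces $S$, so $S=\lambda$, which is impossible.

Suppose $T$ is quadratic (compare [MSY, Lemma 4.3]). After subtracting a scalar, $S^2$ is scalar. Then $SS^*+S^*S$ commutes with $S$, so it is scalar. Hence $W^*(S)=\operatorname{span}\{1,S,S^*,S^*S\}$. A finite-dimensional irreducible subfactor is all of $M$, which contradicts $\dim M>4$. ∎

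## 4. Operators that are not quadratic modulo $\mathcal K$

**Proposition 4.1.** *If $M$ is infinite and $\pi(T)$ is not quadratic, then $T$ is similar to a generator.*

*Proof.* **A companion form.** Apply Lemma 2.1 to an irreducible representation of the simple algebra $M/\mathcal K$. This gives an infinite $T$-independent projection. Split it as $e_1+e_2$ with both parts infinite, and let $v\in M$ be an isometry onto $e_1\mathcal H$.

The row $(v,Tv,T^2v)$ has closed range, which meets $e_2\mathcal H$ only in $0$. So the projection onto the orthogonal complement of this range is infinite. Let $y\in M$ be an isometry onto that complement.

The row $(v,Tv,T^2v,y):\mathcal H^4\to\mathcal H$ is invertible. So is $(v,Tv,T^2v+\varepsilon Ty,y)$ for small $\varepsilon>0$. With $v'=Tv+\varepsilon y$, it follows that $(v,v',Tv,Tv')$ is invertible.

Choose isometries $u_1,u_2\in M$ with complementary ranges, and put $x=vu_1^*+v'u_2^*$. Then $\Omega=(x,Tx)$ is invertible. Identify $M$ with $M_2(M)$ through the unitary row $(u_1,u_2)$. Then $T$ is similar to
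$$\Omega^{-1}T\Omega=\begin{pmatrix}0&A\\1&B\end{pmatrix}.$$

Since $\pi(T)$ is not quadratic, $\pi(A)$ and $\pi(B)$ are not both scalar. So the real or imaginary part of $A$ or $B$ has a spectral projection $p$ with $p$ and $p^\perp$ both infinite. By [W], $pMp$ has two self-adjoint generators $g_1,g_2$. In $M\cong M_2(pMp)$ put $G_0=\begin{pmatrix}g_1&1\\1&g_2\end{pmatrix}$. Then $W^*(p,G_0)=M$, and so $W^*(A,B,G_0)=M$.

**The similarity.** Let $G=G_0+t$ with $t>0$ large. The map
$$\Phi(D)=(B-D)^*\big(A+(B-D)D\big)$$
is bounded and Lipschitz on the unit ball of $M$. By the contraction principle there is $D$ in that ball with $G^2D+\Phi(D)=0$.

Conjugate the companion matrix by $\begin{pmatrix}1&B-D\\0&1\end{pmatrix}$ and then by $\operatorname{diag}(1,G)$. The result is
$$S=\begin{pmatrix}B-D&(A+(B-D)D)G^{-1}\\G&GDG^{-1}\end{pmatrix}.$$
We have $(S^*S)_{12}=(\Phi(D)+G^2D)G^{-1}=0$ and $(S^*S)_{11}\ge G^2$. The entry $(S^*S)_{22}$ stays bounded as $t\to\infty$. So for large $t$, the matrix unit $E_{11}$ is a spectral projection of $S^*S$.

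Polar decomposition of $E_{22}SE_{11}$ gives $E_{21}\in W^*(S)$. Thus $W^*(S)=M_2(Q)$, where $Q$ contains the entries of $S$. It therefore contains $G$, $D$, $B$ and $A$, so $Q=M$. ∎

This proves the theorem in type III.

## 5. A distinguished corner

In §§5–7, $M$ is semifinite and
$$\mathcal G=GL(M)\cap(1+\mathcal K).$$
This is a group, open in the complete metric space $1+\mathcal K$. It is all of $GL(M)$ when $M$ is finite.

Call $S$ *anchored* at level $c>0$ if $c\notin\sigma(S^*S)$ and the projection $q=1_{(c,\infty)}(S^*S)$ is nonzero, finite and $S$-independent. In type I we also require $q$ to be minimal. For fixed $c$ this is an open condition on $S$.

For anchored $S$ we use the notation
$$h=S^*S,\quad k=SS^*,\quad q'=1_{(c,\infty)}(k),\quad r=1-(q\vee q'),\quad a=qhq,\quad b=qSq.$$
All of these depend norm-continuously on $S$. We have $Sq=q'S$, and $S$ maps $q\mathcal H$ isomorphically onto $q'\mathcal H$. By independence, the row $(q,q')$ is bounded below on $q\mathcal H\oplus q'\mathcal H$, and $rS$ is injective on $q'\mathcal H$. Inverses of elements of a corner are taken in that corner.

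We write $\operatorname{spr}$ for spectral radius.

**Lemma 5.1.** *Suppose $S$ is not quadratic and $\|S\|>\max(\operatorname{spr}S,\|\pi(S)\|)$. Then $S_Y$ is anchored for some $Y\in\mathcal G$ arbitrarily close to 1.*

*Proof.* Let $t=\|S\|^2$, $Q=t-S^*S$ and $p=1_{[0,\varepsilon]}(Q)$. For small $\varepsilon>0$, $p$ is nonzero and finite.

By (F3), an irreducible representation that does not annihilate $\mathcal K$ is faithful. So Lemma 2.1 gives a nonzero $S$-independent $e$ with $\|p^\perp e\|<\varepsilon$, and hence $\|Qe\|\le(1+t)\varepsilon$. Shrink $e$ so that it is finite, and minimal in type I.

Put $Q'=e^\perp(Q+\varepsilon p)e^\perp$. Then $Q'\ge\varepsilon e^\perp$, $Q'-Q\in\mathcal K$ and $\|Q'-Q\|=O(\varepsilon)$. Since $t>(\operatorname{spr}S)^2$, the series
$$H=1+\sum_{j\ge0}t^{-j-1}S^{*j}(Q'-Q)S^j$$
converges. It satisfies $\|H-1\|=O(\varepsilon)$ and $tH-S^*HS=Q'$.

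For $Y=H^{1/2}\in\mathcal G$ we get $t-S_Y^*S_Y=Y^{-1}Q'Y^{-1}$. This operator is positive, has closed range, and has kernel projection $[Ye]$. So $S_Y$ is anchored at a level just below $t$. ∎

Let $S$ be anchored. By independence there are $f_0,f_1,f_2\in Mq$ with
$$qS^{*i}f_j=\delta_{ij}q\qquad(0\le i,j\le2).$$
For $d\in qMq$ put $f(d)=f_0d+f_2d^*a$.

**Lemma 5.2.** *There is a bounded real-linear map $d\mapsto K_d$ from $qMq$ to the self-adjoint part of $\mathcal K$ such that*
$$K_dq=S^*f(d)a^{-1},\qquad K_dSq=f(d).$$
*For small $d$, put $Y=(1+K_d)^{1/2}$ and $u=Yq$. Then*
$$u^*u=q,\qquad uu^*=q(S_Y),\qquad u^*S_Yu=b+d.$$

*Proof.* Consider the rows $\Omega=(q,Sq)$ and $F=(S^*f(d)a^{-1},f(d))$. The matrix
$$\Omega^*F=\begin{pmatrix}0&d\\d^*&0\end{pmatrix}$$
is self-adjoint. With $\ell=(\Omega^*\Omega)^{-1}\Omega^*$, set
$$K_d=F\ell+\ell^*F^*-\ell^*\Omega^*F\ell .$$
This is self-adjoint, lies in $\mathcal K$, and satisfies $K_d\Omega=F$.

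For $H=1+K_d$ we have $qHq=q$, $qHSq=b+d$ and $S^*HSq=Hqa$. Hence $u^*u=q$, $u^*S_Yu=b+d$ and $S_Y^*S_Yu=ua$. The last identity gives $uu^*\le q(S_Y)$. Both projections tend to $q$ in norm as $d\to0$, so they are equal for small $d$. ∎

**Lemma 5.3.** *Suppose $X_1\in\mathcal G$ and $T_{X_1}$ is anchored at level $c$. Let $U\subseteq\mathcal G$ be a small open ball about $X_1$. For generic $X\in U$, the operator $S=T_X$ satisfies:*

*(i) $b$ generates $qMq$;*

*(ii) $rhq'\ne0$.*

*Proof.* (i) By (F2) we can identify the corners $qMq$ continuously over $U$. Lemma 2.3 shows that (i) defines a $G_\delta$ set. Lemmas 2.3 and 5.2 show that this set is dense.

(ii) This is an open condition. Suppose $rhq'=0$ throughout a nonempty open set $V\subseteq U$, and let $S=T_X$ with $X\in V$.

First take a small self-adjoint $K\in r\mathcal Kr$ and put $Y=(1+K)^{1/2}$. Then $S_Y^*S_Yq=qa$ and $S_Yq=Sq$. So $S_Y$ has the same $q,q',r$ as $S$. Our assumption, applied to $S$ and $S_Y$, gives $rS^*KSq'=0$. Since $rSq'\ne0$, linearity and (F1) yield
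$$rSr=0.\tag{5.1}$$
This holds at every point of $V$.

Put $\mathcal F=q\mathcal H+Sq\mathcal H=r^\perp\mathcal H$. The operator $rS$ kills $(r+q)\mathcal H$ and is injective on $q'\mathcal H$, and these two subspaces add up to $\mathcal H$. Hence
$$\{\xi:S\xi\in\mathcal F\}=(r+q)\mathcal H\ \perp\ q^\perp Sq\mathcal H.\tag{5.2}$$

Now apply (5.2) to the operator $S_Y$ of Lemma 5.2. The space $\mathcal F$ becomes $Y\mathcal F$, so its preimage becomes $Y(r+q)\mathcal H$. The last space in (5.2) becomes the range of $Y(Sq-q(b+d))$. Therefore
$$r(1+K_d)\big(Sq-q(b+d)\big)=0\qquad\text{for all small }d.$$
The first-order term gives $rf(d)=rS^*f(d)a^{-1}b$. Taking the part that is conjugate-linear in $d$, and setting $d=q$, gives
$$rf_2a=rS^*f_2b.$$
But $qf_2=qS^*f_2=0$, so $f_2=rf_2$. By (5.1) the right side vanishes. Thus $f_2=0$, contradicting $qS^{*2}f_2=q$. ∎

**Remark 5.4.** If we use [FSW] in place of Lemma 2.3, the same proof gives (i) with "$b$ is irreducible in $qMq$". This version does not use [O].

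## 6. The remaining summand is scalar

Let $\Sigma$ be the spectrum of $\pi(T^*T)$, taken to be empty if $M$ is finite. It is unchanged by similarities from $\mathcal G$.

**Proposition 6.1.** *Suppose $\Sigma$ is countable, and let $U$ be as in Lemma 5.3. For generic $X\in U$ the following holds. If $S=T_X$ and $z$ is the central support of $q$ in $W^*(S)$, then $Sz^\perp\in\mathbb Cz^\perp$.*

*Proof.* Put $P(x)=x(xx^*-x^*x)$. Let $W$ run over all words in $T_X$ and $T_X^*$, including the empty word, and define
$$z(X)=\bigvee_W[Wq(T_X)],\qquad n(X)=1-\bigvee_W[WP(T_X)],$$
$$p_t(X)=1-[T_X^*T_X-t]\qquad(t\in\Sigma).$$
By Lemmas 2.2 and 5.3, a generic $X$ is a point of strong continuity of all these functions and satisfies $rhq'\ne0$. Fix such an $X$. Write $S=T_X$, $z=z(X)$ and $y=z^\perp$. Note that $q,q'\le z$.

**Step 1: consequences of the continuity of $z$.** Let $K\in y\mathcal Kz$ and $C=KS-SK\in yMz$. Then $S_{1+sK}=S+sC$ for real $s$. The projection $z_s=z((1+sK)X)$ commutes with $S+sC$, and $z_s\to z$ strongly as $s\to0$.

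Put $D_s=s^{-1}yz_sz$. Then
$$D_sS-SD_s=-y(z_sC-Cz_s)z\longrightarrow C,$$
$$D_sS^*-S^*D_s=-y(z_sC^*-C^*z_s)z\longrightarrow0 .$$
By the Leibniz rule,
$$D_sh-hD_s\longrightarrow S^*C,\qquad D_sk-kD_s\longrightarrow CS^*.\tag{6.1}$$
These limits are strong. The commutators are uniformly bounded, although $D_s$ need not be.

Suppose in addition that $Kq=Kq'=0$. Then $Cq=0$, so $CS^*q'=CqS^*=0$. Since $\|ky\|\le c$ and $\|(kq')^{-1}\|<1/c$, we have the telescoping series
$$D_sq'=\sum_{j\ge0}(ky)^j(D_sk-kD_s)(kq')^{-j-1}.$$
By (6.1) and dominated convergence,
$$Kq=Kq'=0\quad\Longrightarrow\quad D_sq'\to0\ \text{ strongly}.\tag{6.2}$$

**Step 2: comparison of spectral projections.** For a Borel set $I\subseteq(0,\infty)$ put $w_I=y1_I(h)$ and $w_I'=y1_I(k)$. We claim that
$$w_I\le w_I'.\tag{6.3}$$
Since $w_IS^*=S^*w_I'$, we have
$$w_I'K=0\quad\Longrightarrow\quad w_IS^*C=-w_IhK.\tag{6.4}$$
Fix $t>0$ and distinguish three cases.

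*Case A: $t\in\Sigma$.* We prove (6.3) for $I=\{t\}$. Let $p=1_{\{t\}}(h)$ and $p'=1_{\{t\}}(k)$. Take a self-adjoint $L\in p'^\perp\mathcal Kp'^\perp$, and put
$$h_s=(S_{1+sL})^*S_{1+sL}=h+s(2S^*LS-Lh-hL)+O(s^2).$$
We have $p(h_s-h)\,p_t((1+sL)X)=0$. Divide by $s$ and use the continuity of $p_t$ to get
$$p(2S^*LS-Lh-hL)p=0.$$
Since $LSp=Lp'S=0$, this says $pLp=0$. By (F1), $p\le p'$.

*Case B: $e=z1_{\{t\}}(h)\ne0$.* Again take $I=\{t\}$. Since $w_I(D_sh-hD_s)e=0$, (6.1) gives $w_IS^*Ce=0$. By (6.4), $w_IKe=0$ for all $K\in(y-w'_I)\mathcal Kz$. By (F1), $w_I(y-w_I')=0$, which is (6.3).

*Case C: $t\notin\Sigma$ and $z1_{\{t\}}(h)=0$.* We prove (6.3) for all Borel subsets of some neighbourhood of $t$.

Let $p_0=[q'hr]$, a nonzero subprojection of $q'$. The projections $z1_{(t-\delta,t+\delta)}(h)$ are finite for small $\delta$ and decrease to $0$. So we can fix $\delta\in(0,t)$ such that
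$$e=z-z1_{(t-\delta,t+\delta)}(h)\quad\text{satisfies}\quad\tau(z-e)<\tau(p_0).$$
Put $f=e\wedge q'$ and $g=((h-t)e)^{-1}\in eMe$. Then $\|g\|\le1/\delta$ and
$$\tau(f)\ge\tau(q')-\tau(z-e)>\tau(q'-p_0).\tag{6.5}$$

We first show that $rgf\ne0$. Otherwise, since $(q,q')$ is bounded below, $gf=x_1+x_2$ with $x_1\in qMf$ and $x_2\in q'Mf$. Then
$$f=(h-t)x_1+(h-t)x_2.$$
Multiplying by $r$ gives $rhx_2=0$, so $[x_2]\le q'-p_0$. If $\xi\in f\mathcal H$ and $x_2\xi=0$, the same identity gives $\xi\in q\mathcal H\cap q'\mathcal H=0$. Hence $f\precsim q'-p_0$, contradicting (6.5).

Choose $\varepsilon\in(0,\delta)$ so small that
$$\theta:=\sum_{j\ge1}\varepsilon^j\delta^{-j-1}<\|rgf\|.$$
Let $I\subseteq(t-\varepsilon,t+\varepsilon)$ be Borel, and write $w=w_I$, $w'=w'_I$. For $x\in\mathcal K$ take $K=(y-w')xrz$. Both (6.2) and (6.4) apply to this $K$. A second telescoping series gives
$$wD_se=\sum_{j\ge0}(h-t)^jw(D_sh-hD_s)g^{j+1}\longrightarrow-\sum_{j\ge0}(h-t)^jwhKg^{j+1}.$$
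Multiply on the right by $f$. Since $f\le q'$, the left side tends to $0$ by (6.2). With $v=wh(y-w')$ we obtain
$$\sum_{j\ge0}(h-t)^j\,v\,x\,rg^{j+1}f=0\qquad(x\in\mathcal K).$$
Isolating the term $j=0$ gives $\|vx\,rgf\|\le\theta\|v\|\|x\|$. By (F1), $\|v\|\|rgf\|\le\theta\|v\|$, so $v=0$. Since $h$ is invertible on $w\mathcal H$, this proves $w\le w'$.

Only countably many $t$ fall under Cases A and B. The remaining points are covered by countably many of the intervals from Case C. So every Borel subset of $(0,\infty)$ is a countable disjoint union of sets for which (6.3) has been proved. This establishes the claim.

**Step 3: a polynomial identity.** Put $w_+=w_{(0,\infty)}=y[S^*]$. Applying (6.3) to $I$ and to $(0,\infty)\setminus I$ gives
$$1_I(k)w_+=w_I=1_I(h)w_+.$$
Thus $(k-h)w_+=0$, so $y(k-h)S^*=0$. Taking adjoints gives $yP(S)=0$. Since $y$ is central in $W^*(S)$, we conclude that $y\le n:=n(X)$.

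**Step 4: $Sn$ is a scalar multiple of $n$.** Let $p\le n$ be a finite projection. Put $S_s=S_{\exp(sp)}$, which commutes with $n$. Consider the real-analytic function $F(s)=P(S_s)n$.

If $F$ is not identically zero, then $F(s)=s^j(F_j+O(s))$ for some $j$, with $nF_j=F_j\ne0$. But $n(\exp(sp)X)F(s)=0$ for small $s$. Continuity of $n(\cdot)$ gives $nF_j=0$, a contradiction.

So $A=S_sn$ commutes with $AA^*$ for every real $s$. It follows that $A^jA^{*j}=(AA^*)^j$ for all $j$, and hence $\|A\|=\operatorname{spr}A$. This norm is therefore independent of $s$. By Lemma 2.4 applied in $nMn$, $Sn\in\mathbb Cn$. Since $y\le n$, the proposition follows. ∎

## 7. Completion of the proof

Call $T$ *prepared* if $\Sigma$ is countable and, for every $\lambda$ with $N_\lambda^\perp R_\lambda\notin\mathcal K$,
$$\text{there is no }\delta>0\text{ with }\pi(R_\lambda N_\lambda R_\lambda)\ge\delta\,\pi(R_\lambda).\tag{7.1}$$
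In a finite factor every operator is prepared. By (F2), similarities from $\mathcal G$ do not change $\pi(N_\lambda)$ or $\pi(R_\lambda)$, so they preserve this property.

**Lemma 7.1.** *If $M$ is infinite and $\pi(T)$ is quadratic, then some $\alpha T+\beta$ with $\alpha\ne0$ is similar to a prepared operator.*

*Proof.* After an affine change, either $\pi(T)$ is nonscalar with $\pi(T)^2=1$, or $T^2\in\mathcal K$.

In the first case, conjugating by $(1+T^*T)^{1/2}$ makes $\pi(T)$ a self-adjoint unitary, so $\Sigma=\{1\}$. For each $\lambda$ the element $x=\pi(T-\lambda)$ is normal and nonzero. Hence $\pi(N_\lambda)x=0$ and $\pi(R_\lambda)x=x$, which gives (7.1).

Now suppose $T^2\in\mathcal K$. For $\lambda\ne0$ we have $\pi(N_\lambda)=0$ and $\pi(R_\lambda)=1$, so (7.1) holds throughout the similarity orbit. Write $N=N_0$ and $R=R_0$. If $N^\perp R\in\mathcal K$, this remains so after any similarity, and nothing is required at $\lambda=0$.

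If $N^\perp R\notin\mathcal K$, then $p=1_{[\delta,1]}(RN^\perp R)$ is infinite for some $\delta>0$. Put $\ell=(pN^\perp p)^{-1}pN^\perp$ and $Z=1-N\ell$. Since $\ell N=0$ and $\ell p=p$, the operator $Z$ is invertible, $ZN=N$, and $Zp=N^\perp p$. Replacing $T$ by $T_Z$, we may assume in this case that $R\wedge N^\perp$ is infinite. This implies (7.1).

It remains to make $\Sigma$ countable. Scale so that $\|T\|\le1$. Define $\gamma(0)=1$, and $\gamma(s)=1/(js)$ for $1/(j+1)<s\le1/j$. Put $X=\gamma(|T^*|)$. Then $1\le X\le2$, and $(XT)(XT)^*$ has spectrum in $\{0\}\cup\{j^{-2}:j\ge1\}$.

Since $\gamma$ is continuous at $0$, the operator $X^{-1}-1$ lies in the norm closure of $TM$. Hence $T(X^{-1}-1)\in\mathcal K$ and $\pi(T_X)=\pi(XT)$. So $\Sigma$ is countable for $T_X$.

Finally, $X$ is positive and commutes with $R$. Thus this similarity replaces $R\wedge N^\perp$ by the equivalent projection $[X^{-1}(R\wedge N^\perp)]$. So $T_X$ is prepared. ∎

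**Proposition 7.2.** *Suppose $T$ is prepared and has no exceptional value. Let $U$ be as in Lemma 5.3. Then $T_X$ generates $M$ for generic $X\in U$.*

*Proof.* The set $\Lambda=\{\lambda:N_\lambda\not\le R_\lambda\}$ is invariant under similarity. It is also countable. Indeed, for $\lambda\in\Lambda$ choose $\xi_\lambda\in\ker(T-\lambda)$ and a unit vector $\eta_\lambda\in\ker(T-\lambda)^*$ with $\langle\xi_\lambda,\eta_\lambda\rangle=1$. For $\mu\ne\lambda$ we have $\xi_\mu\perp\eta_\lambda$, so $\|\xi_\lambda-\xi_\mu\|\ge1$.

For $\lambda\in\Lambda$ put
$$m_\lambda(X)=1-\big([T_X-\lambda]\vee[(T_X-\lambda)^*]\big).$$
A generic $X\in U$ is a point of strong continuity of every $m_\lambda$, and satisfies Lemma 5.3(i) and Proposition 6.1. Fix such an $X$, and let $S=T_X$. We claim that $z=1$.

Otherwise $Sz^\perp=\lambda z^\perp$ for some $\lambda$, with $z^\perp\neq0$. Let $N$ and $R$ be the kernel and range projections of $S-\lambda$. Then $\lambda\in\Lambda$ and
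$$m:=m_\lambda(X)=N\wedge R^\perp\ge z^\perp\ne0.$$
By Lemma 3.1, $\lambda$ is not exceptional for $S$. So either $R\wedge N^\perp\ne0$ or $N^\perp R\notin\mathcal K$.

In both cases there is a nonzero finite projection $m_0\le m$ such that, for every $\varepsilon>0$, some $u\in M$ satisfies
$$u^*u=m_0,\qquad Ru=u,\qquad\|Nu\|\le\varepsilon.$$
In the first case, take $m_0\precsim R\wedge N^\perp$. In the second, (7.1) shows that the spectral projection of $RNR$ in $RMR$ for $[0,\varepsilon^2]$ is infinite.

For small $\varepsilon$ put
$$u_1=N^\perp u(u^*N^\perp u)^{-1},\qquad d=\varepsilon m_0-Nu,\qquad H=1+du_1^*+u_1d^*.$$
Then $H\in1+\mathcal K$ and $\|H-1\|=O(\varepsilon)$. Since $u_1^*u=m_0$ and $Nu_1=0$, we have $NHu=\varepsilon m_0$.

Let $Y=H^{1/2}$. A vector in the range of $m_\lambda(YX)$ has the form $Y\xi$, with $\xi\in N\mathcal H$ and $RH\xi=0$. For such $\xi$,
$$0=u^*HN\xi=\varepsilon m_0\xi .$$
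Thus $m_0Y^{-1}m_\lambda(YX)=0$. Letting $\varepsilon\to0$ gives $m_0m=0$, a contradiction. So $z=1$.

There are therefore partial isometries $v_j\in W^*(S)$ with $\sum v_jv_j^*=1$ and $v_j^*v_j\le q$. By Lemma 5.3(i), $qMq\subseteq W^*(S)$. Every $x\in M$ is the strong sum $\sum_{i,j}v_i(v_i^*xv_j)v_j^*$, so it belongs to $W^*(S)$. ∎

If we use Remark 5.4 instead, the proof of $z=1$ is unchanged. Any $x\in W^*(S)'\cap M$ then satisfies $xq\in\mathbb Cq$, and so is scalar. This gives irreducibility without [O], and the two arguments below apply to that version as well.

**Proof of (c)$\Rightarrow$(b).** Conditions (b) and (c) are invariant under similarity and invertible affine changes. By Proposition 4.1 and Lemma 7.1, we may assume that $M$ is semifinite and $T$ is prepared. Lemma 2.4 gives $X\in\mathcal G$ with
$$\|T_X\|>\|T\|\ge\max(\operatorname{spr}T_X,\|\pi(T_X)\|).$$
Lemma 5.1 then gives $X_1\in\mathcal G$ with $T_{X_1}$ anchored. Apply Proposition 7.2. ∎

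**Proof of (c)$\Rightarrow$(d).** Let $M$ be finite. The set in (d) is a $G_\delta$ by Lemma 2.3. By Lemma 5.1 and Proposition 7.2, its closure contains every $X$ with $\|T_X\|>\operatorname{spr}T$. We show that such $X$ are dense.

Otherwise some $S$ similar to $T$ satisfies $\|S_Y\|=\operatorname{spr}S$ for all $Y$ near 1. Choose $\lambda\in\sigma(S)$ of maximal modulus, and unit vectors $\xi_j$ with $(S-\lambda)\xi_j\to0$. For any operator $A$ with $\|A\|\le|\lambda|$,
$$\|(A-\lambda)^*\eta\|^2\le2|\lambda|\,\|(A-\lambda)\eta\|\,\|\eta\|.$$
Taking $A=S_Y$ and $\eta=Y\xi_j$ gives $(S-\lambda)^*Y^*Y\xi_j\to0$. The operators $Y^*Y$ span $M$, so $(S-\lambda)^*x\xi_j\to0$ for every $x\in M$.

Since $M$ is simple and $S\neq\lambda$, the identity is a finite sum of elements $x'(S-\lambda)^*x$. Hence $\xi_j\to0$, a contradiction. ∎

As (d)$\Rightarrow$(b) is immediate, the theorem is proved.

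## 8. Two examples

**Example 8.1: condition $(\ast)$ is not sufficient.** Consider the compact operator
$$T_0=\bigoplus_{j\ge1}\begin{pmatrix}j^{-2}&j^{-1}\\0&0\end{pmatrix}.$$
The $j$-th block has range $\mathbb C(1,0)$ and kernel $\mathbb C(1,-1/j)$. So $N_0^\perp R_0$ is compact, and $N_0\wedge R_0^\perp=R_0\wedge N_0^\perp=0$. No $\lambda\ne0$ is exceptional, since $(T_0-\lambda)^2$ is not compact. Hence $T_0$ is similar to an irreducible operator.

Now add a one-dimensional zero summand. Then $0$ becomes exceptional, so $T_0\oplus0$ is not similar to an irreducible operator. Yet it satisfies $(\ast)$. Tensoring with the identity of a II$_1$ factor gives the same example in every II$_\infty$ factor.

**Example 8.2: (d) fails in every infinite factor.** Choose a projection $p$ with $p$ and $p^\perp$ infinite. In $M\cong M_3(M)$ put
$$T=\begin{pmatrix}1+p&1&0\\0&0&0\\0&0&0\end{pmatrix}.$$
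The spectrum of $\pi(T)$ is $\{0,1,2\}$, so $T$ is similar to a generator by Proposition 4.1.

The operator $R_0N_0$ maps onto $R_0\mathcal H$, so $N_0$ is bounded below on $R_0\mathcal H$. By (F2), the nonzero reducing projection $N_0\wedge R_0^\perp=N_0-[N_0R_0]$ varies norm-continuously under similarities near 1. So $T_X$ is reducible for every $X$ near 1.

## References

[AAP] C. Akemann, J. Anderson, G. Pedersen, *Excising states of C\*-algebras*, Canad. J. Math. 38 (1986).

[ASS] J. Avron, R. Seiler, B. Simon, *The index of a pair of projections*, J. Funct. Anal. 120 (1994).

[BP] A. Brown, C. Pearcy, *Structure of commutators of operators*, Ann. of Math. 82 (1965).

[FJ] C. Fong, C. Jiang, *Normal operators similar to irreducible operators*, Acta Math. Sinica (N.S.) 10 (1994), 132–135.

[FSW] J. Fang, R. Shi, S. Wen, *On irreducible operators in factor von Neumann algebras*, arXiv:1805.10936.

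[G] F. Gilfeather, *Strong reducibility of operators*, Indiana Univ. Math. J. 22 (1972/73), 393–397.

[H1] C.-I Hsin, *Finite matrices similar to irreducible ones*, Taiwanese J. Math. 4 (2000), 457–477.

[H2] C.-I Hsin, thesis, National Chiao Tung University, hdl.handle.net/11536/64849.

[JW] C. Jiang, Z. Wang, *Strongly Irreducible Operators on Hilbert Space*, Longman, 1998.

[K] I. Kaplansky, *Infinite Abelian Groups*, University of Michigan Press, 1954.

[KR] R. Kadison, J. Ringrose, *Fundamentals of the Theory of Operator Algebras II*, Academic Press, 1986.

[MSY] M. Ma, R. Shi, S. Yang, *The similarity of irreducible operators in factors*, arXiv preprint, April 2026.

[O] OpenAI, *Relative generation and the generator problem for finite factors*, preprint, 23 September 2026, github.com/openai/math.

[P] G. Pedersen, *C\*-Algebras and Their Automorphism Groups*, Academic Press, 1979.

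[Rs] M. Rosenblum, *On the operator equation $BX-XA=Q$*, Duke Math. J. 23 (1956), 263–269.

[Rt] G.-C. Rota, *On models for linear operators*, Comm. Pure Appl. Math. 13 (1960).

[W] W. Wogen, *On generators for von Neumann algebras*, Bull. Amer. Math. Soc. 75 (1969), 95–99.
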